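\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Sub}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Div}{\operatorname{Div}}

\title{The Isomorphism Problem for Subspace Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linear subspaces of an algebra \(A\) form a semigroup \(\Sub(A)\) under multiplication. We prove that this abstract semigroup determines every unital algebra of dimension at least five over an infinite field, together with its ground field. The algebra may be infinite-dimensional. The bound is sharp: infinitely many quartic extensions of a single field have the same subspace semigroup. For algebras over a fixed algebraically closed field, no bound is needed. An isomorphism of subspace semigroups need not respect dimension or inclusion. We overcome this by describing sums of generic subspaces, and generic pencils of hyperplanes, through multiplicative equations.
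\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let \(A\) be an associative unital algebra over a field \(K\). Its \emph{subspace semigroup} \(\Sub(A)\) is the set of all \(K\)-subspaces of \(A\), with the product
\[
XY=\operatorname{span}_K\{xy:x\in X,\ y\in Y\}.
\]
The isomorphism problem asks whether \(A\) can be recovered from \(\Sub(A)\). With inclusion as part of the data, one could start from the fundamental theorem of projective geometry. The product alone, however, determines neither inclusion nor dimension. If \(A=K\oplus V\) with \(V^2=0\), every permutation of the nonzero subspaces of \(V\), extended by the identity, is an automorphism of \(\Sub(A)\); compare~\cite[Proposition~9.3]{DameleLoi}.

The structure theory of \(\Sub(A)\) for finite-dimensional algebras is due to Okni\'nski and Putcha~\cite{OkninskiPutcha}; see also~\cite{OkninskiM2}. It belongs to a programme of studying algebras through semigroup invariants, surveyed in~\cite{OkninskiSurvey}. Within that programme, M\k{e}cel and Okni\'nski~\cite{MecelOkninski} proved a reconstruction theorem for the semigroup of conjugacy classes of left ideals. They assume that this semigroup is finite, that the field is algebraically closed, and that the radical has square zero. Kruml and Resende~\cite{KrumlResende} studied the closed subspaces of a \(C^*\)-algebra as an invariant, keeping inclusion and involution as well as the product.

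The corresponding question for subsets of a semigroup goes back to Tamura and Shafer~\cite{TamuraShafer}. Its answer is negative in general~\cite{Mogiljanskaja}, and even for finite semigroups~\cite{LTWfinite}. It is positive for cancellative semigroups, by Li, Tringali and Wang~\cite{LTWcancellative}, and for monoids, by Damele and Loi~\cite{DameleLoi}. For \(\Sub(A)\) we know of no earlier answer, even for finite-dimensional complex algebras.

We solve the problem over infinite fields. A \emph{semilinear isomorphism} from a \(K\)-algebra to an \(L\)-algebra is a ring isomorphism carrying \(K\) onto \(L\). Such a map induces an isomorphism of subspace semigroups, so nothing finer can be recovered.

\begin{mainthm}\label{thm:main}
Let \(A\) and \(B\) be associative unital algebras over infinite fields \(K\) and \(L\), with \(5\le\dim_KA\le\infty\). Then \(\Sub(A)\cong\Sub(B)\) if and only if there is a semilinear isomorphism \(A\to B\).
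\end{mainthm}

Over a field with no nontrivial automorphism, such as \(\mathbb Q\) or \(\mathbb R\), the subspace semigroup is thus a complete isomorphism invariant from dimension five onwards. Our second result concerns the bound on the dimension.

\begin{mainthm}\label{thm:small}
\leavevmode
\begin{enumerate}
\item[(i)] If \(K=L\) is algebraically closed, Theorem~\ref{thm:main} holds in every dimension.
\item[(ii)] There is an infinite field with infinitely many extensions of degree four that are pairwise nonisomorphic as rings but have isomorphic subspace semigroups.
\end{enumerate}
\end{mainthm}

\subsection*{The method of reconstruction}
Sums leave a trace in the multiplication: if \(XZ=X'Z\), then \((X+X')Z=XZ\). Hence \(X+X'\) belongs to the \emph{interval}
\begin{equation}\label{eq:interval}
[X,X']=\{Y: YZ=XZ\text{ for every }Z\text{ with }XZ=X'Z\},
\end{equation}
which is defined by the semigroup alone. Suppose that the degrees of the elements of \(A\) are unbounded. For two generic planes through \(1\), we show that the interval consists of the two planes and their sum. This gives enough of the projective geometry of \(A/K\) to recover the algebra.

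An algebra of bounded degree is a union of finite-dimensional subalgebras, and these fall into two cases. In a non-Frobenius algebra every hyperplane has a nontrivial stabiliser, and multiplication by stabilisers detects pencils of hyperplanes. In a Frobenius algebra, duality detects when two planes meet. One family of dimension at least five escapes these arguments. It consists of local algebras defined by bilinear forms, and for them we recover the form itself.

\subsection*{Plan and scope}
Section~\ref{sec:generic} contains the tools used throughout, and Section~\ref{sec:unbounded} settles the case of unbounded degree. Section~\ref{sec:recognition} prepares the finite-dimensional argument, whose two cases occupy Sections~\ref{sec:pencils} and~\ref{sec:frobenius}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:completion} and Theorem~\ref{thm:small} in Section~\ref{sec:small}.

Our arguments rely on generic elements, and we make no claim about finite ground fields. When \(A\) is infinite-dimensional, \(\Sub(A)\) includes the infinite-dimensional subspaces, and the proof uses them.

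\section{Generic conditions and collineations}\label{sec:generic}

\subsection{Conventions and units}

Throughout, \(A\) and \(B\) are associative algebras with \(1\ne0\) over infinite fields \(K\) and \(L\), and \(\Phi:\Sub(A)\to\Sub(B)\) is an isomorphism. Subalgebras contain \(1\). Lines and planes are subspaces of dimension one and two, and a hyperplane has codimension one. Angle brackets denote linear span, and
\[
U_a=\spn{1,a},\qquad P_a=\Phi(U_a).
\]
The \emph{degree} of \(a\) is \(\dim K[a]\), possibly infinite. The dual \(A^*\) is a bimodule by \((a\varphi b)(x)=\varphi(bxa)\), and \(H_\varphi=\ker\varphi\).

The identity of \(\Sub(A)\) is \(K\), so \(\Phi(K)=L\). The units of \(\Sub(A)\) are the lines \(Kg\) with \(g\in A^\times\). Indeed, if \(XY=YX=K\), choose \(x\in X\) and \(y\in Y\) with \(xy=1\). Then \(X=x(yX)\subseteq Kx\), similarly \(Y\subseteq Ky\), and the nonzero idempotent \(yx\in K\) equals \(1\). For a unit \(g\) we write
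\[
\Phi(Kg)=Lg',
\]
where \(g'\in B^\times\) is determined up to a scalar.

Order the idempotents of \(\Sub(A)\) by \(D\le E\) when \(DE=ED=D\). The following is the linear form of an observation in~\cite[Lemma~2.5]{DameleLoi}.

\begin{lemma}\label{lem:generated}
Let \(\mathcal X\) be a family of subspaces, each of the form \(U_c\), or \(Kg\) with \(g\) a unit of finite degree. The subalgebra \(E\) generated by \(\mathcal X\) is the greatest idempotent \(D\) such that \(XD=DX=D\) for all \(X\in\mathcal X\).
\end{lemma}

\begin{proof}
The inverse of a unit of finite degree is a polynomial in it, so \(E\) satisfies the equations. Any solution \(D\) is stable under the generators on both sides, whence \(ED=DE=D\).
\end{proof}

\subsection{Generic collineations}

A map between \(K\)-spaces is \emph{polynomial} if its restriction to each finite-dimensional subspace is a polynomial map into a finite-dimensional subspace. A condition holds for \emph{generic} \(x\) if it holds outside the zero set of some nonzero polynomial function. Since \(K\) is infinite, the following rules apply in any dimension.

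Finitely many generic conditions can be imposed together. Generic conditions pull back along surjective polynomial maps. In particular every vector is a sum of two vectors satisfying a given generic condition, so an additive map vanishing generically is zero. If a condition holds for generic \((x,y)\), then for generic \(x\) it holds for generic \(y\). Finally, vectors depending polynomially on \(x\) are generically independent as soon as they are independent for one \(x\).

\begin{lemma}\label{lem:additive}
Let \(M\) be a \(K\)-space and \(M'\) an \(L\)-space.
\begin{enumerate}
\item[(i)] A generically defined map \(F:M\to M'\) with \(F(x+y)=F(x)+F(y)\) for generic \((x,y)\) agrees generically with an additive map.
\item[(ii)] Let \(F,F_1:M\to M'\) be additive. Suppose that \(F(x),F(y)\) are generically independent and \(F_1(x)\in LF(x)\) for generic \(x\). Then \(F_1=cF\) for some \(c\in L\).
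\end{enumerate}
\end{lemma}

\begin{proof}
(i) For \(v\in M\) put \(d_v(x)=F(v+x)-F(x)\). Generically \(d_v(x)=d_v(x+y)=d_v(y)\), so \(d_v\) has a generic value \(\widetilde F(v)\). The identity \(d_{v+w}(x)=d_v(w+x)+d_w(x)\) makes \(\widetilde F\) additive, and \(\widetilde F(v)=F(v)\) for generic \(v\).

(ii) Write \(F_1(x)=c(x)F(x)\). Additivity gives \(c(x)=c(x+y)=c(y)\) generically, so \(F_1-cF\) vanishes generically for a constant \(c\).
\end{proof}

The next lemma is a generic fundamental theorem of projective geometry. Results of this kind appear in~\cite{BogomolovTschinkel} and~\cite[Section~2]{KLOS}. The form we need follows from the classical argument.

\begin{lemma}\label{lem:collineation}
Suppose that to generic \(x\in M\) is assigned a line \(\theta(x)\subseteq M'\), depending only on \(Kx\). Assume that \(\theta(x),\theta(y),\theta(z)\) are generically independent and that
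\begin{equation}\label{eq:collinear}
\theta(x+y)\subseteq\theta(x)+\theta(y)\qquad\text{for generic }(x,y).
\end{equation}
Then there are a field embedding \(\sigma:K\to L\) and a \(\sigma\)-linear map \(F:M\to M'\) with \(\theta(x)=LF(x)\) for generic \(x\).
\end{lemma}

\begin{proof}
Fix a generic \(e\) and a nonzero \(f\in\theta(e)\). For generic \(x\), the line \(\theta(e+x)\) lies in \(\theta(e)+\theta(x)\) and differs from both summands. So there is a unique \(F(x)\in\theta(x)\) with \(f+F(x)\in\theta(e+x)\), and \(F(x)\ne0\). For generic \((x,y)\), the vector \(f+F(x+y)\) belongs to
\[
\bigl(\theta(e+x)+\theta(y)\bigr)\cap\bigl(\theta(e+y)+\theta(x)\bigr)=L\bigl(f+F(x)+F(y)\bigr).
\]
As \(F(x+y)\in\theta(x)+\theta(y)\), we obtain \(F(x+y)=F(x)+F(y)\). By Lemma~\ref{lem:additive} we may take \(F\) additive, and then \(F(\lambda x)=\sigma(\lambda)F(x)\) for all \(\lambda\) and \(x\). Since \(F\ne0\), the map \(\sigma\) is a field homomorphism.
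\end{proof}

\section{Sums of subspaces in unbounded degree}\label{sec:unbounded}

In this section there is no finite bound on the degrees of the elements of \(A\). This includes every algebra with a transcendental element.

\subsection{Recognising sums}

A list \(t_1,\dots,t_m\in A\) is \emph{separated} if the \(2m\) functionals \(\varphi t_j,\psi t_j\) are independent for some, and hence for generic, \((\varphi,\psi)\in A^*\times A^*\). A tuple \((c_1,\dots,c_k)\) is \emph{free} if, for each \(i\), the list
\[
1,\ c_1,\dots,c_k,\ c_1c_i,\dots,c_kc_i
\]
is separated. Subtuples of a free tuple are free.

\begin{lemma}\label{lem:free}
For generic \((a,b,c)\), the triples \((a,b,c)\) and \((ab,ab+a,ab+b)\) are free, and each of the lists \(1,b,a,ab,c,cb\) and \(1,b,a,ba,c,bc\) is independent.
\end{lemma}

\begin{proof}
Let \(x\) have degree at least \(3d\). Choose \(\varphi,\psi\) with \(\varphi(x^j)=\delta_{j,d-1}\) and \(\psi(x^j)=\delta_{j,2d-1}\) for \(0\le j<3d\). On \(\spn{1,x,\dots,x^{2d-1}}\), the functionals \(\varphi x^i,\psi x^i\) with \(0\le i<d\) form the dual basis. Thus independent polynomials of degree less than \(d\) give a separated list when evaluated at \(x\).

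It is enough to give one example for each assertion. With \(d=11\), take \((a,b,c)=(x^3,x^4,x^5)\) for the first triple, \((a,b)=(x^2,x^3)\) for the second, and \((a,b,c)=(x^2,x,x^4)\) for the two lists.
\end{proof}

The map \(\Phi\) preserves the intervals~\eqref{eq:interval}. In any algebra, \([X,X']\) contains every subspace of \(X+X'\) that contains \(X\) or \(X'\). Freeness gives the converse.

\begin{lemma}\label{lem:interval}
Let \((c_1,\dots,c_k)\) be free and \(T=\spn{1,c_1,\dots,c_k}\). Suppose that \(X+X'=T\) and that each of \(X,X'\) contains some \(U_{c_i}\). Then
\[
[X,X']=\{Y\subseteq T:Y\supseteq X\text{ or }Y\supseteq X'\}.
\]
\end{lemma}

\begin{proof}
For generic \((\varphi,\psi)\) and a subspace \(Y\subseteq T\), put
\[
Z_Y=\{z\in A:\varphi(Tz)=0,\ \psi(Yz)=0\}.
\]
We claim that
\begin{equation}\label{eq:test}
XZ_Y=H_\varphi\qquad\text{whenever }X\not\subseteq Y.
\end{equation}
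The annihilator of \(Z_Y\) is the finite-dimensional space \(\varphi T+\psi Y\). Hence a functional \(\chi\) kills \(XZ_Y\) exactly when \(\chi X\subseteq\varphi T+\psi Y\). This holds for \(\chi=\varphi\). Conversely, \(1\in X\) gives \(\chi=\varphi t+\psi y\) with \(t\in T\) and \(y\in Y\). Then \(c_i\in X\) gives \(\varphi tc_i+\psi yc_i\in\varphi T+\psi T\), and freeness forces \(t,y\in K\). If \(y\ne0\), the inclusion \(\chi X\subseteq\varphi T+\psi Y\) gives \(X\subseteq Y\). So \(\chi\in K\varphi\), proving~\eqref{eq:test}. The same holds for \(X'\).

Now let \(Y\) be any member of \([X,X']\). Since \(XZ_0=X'Z_0=H_\varphi\), we have \(YZ_0=H_\varphi\), and so \(\varphi Y\subseteq\varphi T\) for generic \(\varphi\). Given \(c\in Y\), write \(\varphi c=\varphi t_\varphi\) with \(t_\varphi\in T\). Separation gives \(t_\varphi=t_{\varphi+\psi}=t_\psi\) generically. Thus \(\varphi c=\varphi t\) for a fixed \(t\in T\) and generic \(\varphi\), and evaluation at \(1\) shows that \(c=t\). Hence \(Y\subseteq T\).

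If \(Y\) contained neither \(X\) nor \(X'\), then \(XZ_Y=X'Z_Y=H_\varphi\), while \(YZ_Y\subseteq H_\varphi\cap H_\psi\). This contradicts \(Y\in[X,X']\).
\end{proof}

\begin{lemma}\label{lem:sums}
If \((c_1,\dots,c_k)\) is free, then
\[
\Phi(\spn{1,c_1,\dots,c_k})=P_{c_1}+\dots+P_{c_k},
\]
and each \(P_{c_i}\) has codimension \(k-1\) in this sum.
\end{lemma}

\begin{proof}
We use induction on \(k\), the case \(k=1\) being trivial. Put \(X=\spn{1,c_1,\dots,c_{k-1}}\), \(X'=\spn{1,c_2,\dots,c_k}\) and \(T=X+X'\), and let \(Q,Q',R\) be their images. Lemma~\ref{lem:interval} gives
\[
[Q,Q']=\{Q,Q',R\},\qquad [Q,R]=\{Q,R\},\qquad [Q',R]=\{Q',R\}.
\]
Since \(Q+R\in[Q,R]\), the spaces \(Q,R\) are comparable, and nothing lies strictly between them. So one is a hyperplane of the other. The same is true of \(Q',R\). If \(Q,Q'\) were comparable, finiteness of their interval would make one a hyperplane of the other as well. By parity of codimensions, three subspaces cannot be pairwise related in this way. Thus \(Q+Q'\) differs from \(Q\) and \(Q'\), and equals \(R\). Both \(Q\) and \(Q'\) are hyperplanes of \(R\), and the induction hypothesis finishes the proof.
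\end{proof}

\subsection{Recovering the algebra}

\begin{proposition}\label{prop:unbounded}
If \(A\) has unbounded degree, there is a semilinear isomorphism \(\rho:A\to B\) with \(\Phi(U_a)=U_{\rho(a)}\) for generic \(a\).
\end{proposition}

\begin{proof}
\emph{Step 1: the linear structure.}
Fix \(a,b\) such that \((a,b,c)\) is free for generic \(c\), and put \(N=P_a\cap P_b\). By Lemma~\ref{lem:sums}, any two of \(P_a,P_b,P_c\) meet in a hyperplane of each, and \(P_c\not\subseteq P_a+P_b\). We argue as in the classical study of adjacency in Grassmannians~\cite{Chow}. The proper subspace \(P_c\cap(P_a+P_b)\) of \(P_c\) contains the hyperplanes \(P_c\cap P_a\) and \(P_c\cap P_b\). These therefore coincide, and equal \(N\).

Thus \(\theta(c)=P_c/N\) is a line in \(B/N\) for generic \(c\). Generic triples of these lines are independent by Lemma~\ref{lem:sums}. That lemma also gives~\eqref{eq:collinear}, when applied to the free pairs \((x,y)\) and \((x,x+y)\). Lemma~\ref{lem:collineation} now provides a \(\sigma\)-linear map \(F:A\to B/N\) with \(P_c/N=LF(c)\) for generic \(c\).

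From \(P_{c+1}=P_c\) we get \(F(1)\in LF(c)\) for generic \(c\), so \(F(1)=0\). If \(F(v)=0\), then \(U_{c+v}=U_c\) for generic \(c\), so \(v\in K\). Hence \(\ker F=K\).

Take a generic triple \((a,b,c)\) and put \(T=\spn{1,a,b,c}\). By Lemma~\ref{lem:interval}, all but three members of \([U_a,T]\) have the form \(\spn{1,a,b+\lambda c}\). For all but finitely many \(\lambda\), the image of this space contains \(N\) with quotient \(\spn{F(a),F(b)+\sigma(\lambda)F(c)}\). On the other hand \([P_a,\Phi(T)]\) contains every subspace between \(P_a\) and \(\Phi(T)\). So the subfield \(\sigma(K)\) has finite complement in \(L\), and must equal \(L\). We identify the two fields through \(\sigma\).

\medskip\noindent
\emph{Step 2: the common subspace is the identity.}
The polynomial maps sending \((a,b)\) to \(ab\), \(ab+a\) and \(ab+b\) are surjective, and \(U_aU_b=\spn{1,ab,ab+a,ab+b}\). By Lemmas~\ref{lem:free} and~\ref{lem:sums}, for generic \((a,b)\) we have \(N\subseteq P_aP_b\) and
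\begin{equation}\label{eq:product}
P_aP_b/N=\spn{F(a),F(b),F(ab)}.
\end{equation}
For generic \((a,b,c)\), independence of \(1,b,a,ab,c,cb\) therefore gives
\[
NP_b\subseteq P_aP_b\cap P_cP_b=P_b.
\]
So \(Y=\Phi^{-1}(L+N)\) satisfies \(YU_b=U_b\). As \(b^2\notin U_b\), this forces \(Y=K\), and hence \(N\subseteq L\). If \(N=0\), then \(P_a,P_b\) are lines, contrary to~\eqref{eq:product}. Thus \(N=L\).

\medskip\noindent
\emph{Step 3: multiplication.}
Lift \(F\) to an injective linear map \(\iota:A\to B\) with \(\iota(1)=1\). By~\eqref{eq:product}, for generic \((a,b)\) there are unique scalars \(\kappa\ne0\), \(\lambda\), \(\mu\) with
\begin{equation}\label{eq:congruence}
\iota(a)\iota(b)\equiv\kappa\,\iota(ab)+\lambda\,\iota(b)+\mu\,\iota(a)\pmod L.
\end{equation}
Compare the congruences for \((a,b)\), \((c,b)\) and \((a+c,b)\), using Lemma~\ref{lem:free}. Generically, \(\kappa\) and \(\mu\) do not depend on the first variable, and \(\lambda\) is additive in it. The symmetric comparison applies to the second variable. So \(\kappa\) is generically constant, while \(\lambda=\lambda(a)\) and \(\mu=\mu(b)\) extend to additive functions by Lemma~\ref{lem:additive}. By biadditivity, \eqref{eq:congruence} then holds for all \(a,b\). It follows that \(\lambda\) and \(\mu\) are linear and that \(\kappa+\lambda(1)=1\).

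Put \(\rho(a)=\kappa^{-1}(\iota(a)-\lambda(a))\). This linear map is injective, fixes \(1\), and satisfies
\[
\rho(a)\rho(b)=\rho(ab)+\varepsilon(b)\rho(a)+\nu(a,b),
\]
where \(\varepsilon=\kappa^{-1}(\mu-\lambda)\) and \(\nu\) is a bilinear form. Expanding \(\rho(a)\rho(b)\rho(c)\) in both ways gives
\[
\varepsilon(b)\,ac+\nu(a,b)\,c\in U_a\qquad(a,b,c\in A).
\]
Since \(1,a,c,ac\) are generically independent, \(\varepsilon=0\) and \(\nu=0\). So \(\rho\) is an embedding of algebras, with \(P_a=U_{\rho(a)}\) for generic \(a\).

\medskip\noindent
\emph{Step 4: surjectivity.}
Generic elements span \(A\), so Lemma~\ref{lem:generated} gives \(\Phi(A)=\rho(A)\). The algebra \(B\) contains \(\rho(A)\), and hence has unbounded degree. What we have proved, applied to \(\Phi^{-1}\), shows that \(\Phi^{-1}(B)\) is a subalgebra of \(A\). Therefore \(\Phi^{-1}(B)A=A\), and so \(\rho(A)=B\rho(A)=B\).
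\end{proof}

\section{Recognising subalgebras, planes and hyperplanes}\label{sec:recognition}

In Sections~\ref{sec:recognition}--\ref{sec:frobenius}, both \(A\) and \(B\) have bounded degree. We use the theorem of Jacobson, Kaplansky and Levitzki that a finitely generated algebraic algebra of bounded degree is finite-dimensional~\cite[Section~6.4]{Herstein}.

\subsection{Subalgebras and planes}

Each element is a unit plus a scalar, so every subalgebra is spanned by its units. By Lemma~\ref{lem:generated}, \(\Phi\) sends the subalgebra generated by a family of units \(g\) to the one generated by the \(g'\). Thus \(\Phi\) restricts to a bijection between subalgebras, and finite-dimensional subalgebras correspond. This bijection preserves inclusion, since \(D\subseteq E\) means \(DE=E\). It also preserves membership of units, since \(g\in E\) means \(gE=E\).

A plane is \emph{regular} if it contains a unit. We recognise regular planes by the exponent at which their powers stabilise, as is done for two-point sets in~\cite[Lemma~2.2]{DameleLoi}.

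\begin{lemma}\label{lem:planes}
The units \(g\) and \(g'\) have the same degree, and \(\Phi\) restricts to a bijection between regular planes.
\end{lemma}

\begin{proof}
Let \(g\) be a nonscalar unit, \(E=K[g]\) and \(m=\dim E\). Consider the subspaces \(X\) with \(XE=E\) and \(X^k=E\) for some \(k\ge1\), and let \(e(X)\) be the least such \(k\). Such an \(X\) lies in \(E\) but in none of its finitely many maximal ideals, so it contains a unit \(u\). The powers of \(u^{-1}X\) increase strictly until they reach \(E\). Hence \(\dim X\ge2\) and
\[
e(X)\le m+1-\dim X.
\]
The maximum of \(e\) is therefore \(m-1\). It is attained at \(U_g\), and only at regular planes. The same holds in \(\Phi(E)=L[g']\). So the degrees agree and \(\Phi(U_g)\) is a regular plane. Every regular plane is \(hU_g\) for suitable units \(h,g\), and the argument also applies to \(\Phi^{-1}\).
\end{proof}

\subsection{Hyperplanes}

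Until the end of Section~\ref{sec:frobenius}, fix a subalgebra \(E\subseteq A\) of finite dimension \(n\ge2\), and put \(E'=\Phi(E)\). Functionals, hyperplanes and generic elements now refer to \(E\) or \(E'\). A subspace with \(XE=E\) or \(EX=E\) lies in \(E\), and its image lies in \(E'\). The \emph{stabiliser} of such a subspace is
\[
R(X)=\{y\in E:Xy\subseteq X\}.
\]
This is the largest subalgebra \(D\subseteq E\) with \(XD=X\), so \(\Phi(R(X))=R(\Phi(X))\).

For \(0\ne\varphi\in E^*\) we have
\[
R(H_\varphi)=K\oplus N_\varphi,\qquad N_\varphi=\{y\in E:y\varphi=0\}.
\]
The codimension of \(N_\varphi\) is the rank of the form \((x,y)\mapsto\varphi(xy)\). Let \(\Omega\) be the set of functionals of maximal rank; membership in \(\Omega\) is a generic condition. The algebra \(E\) is \emph{Frobenius} if this rank is \(n\).

\begin{lemma}\label{lem:hyperplanes}
If \(\varphi\in\Omega\), then \(EH_\varphi=H_\varphi E=E\) and \(\Phi(H_\varphi)\) is a hyperplane of \(E'\). Moreover, \(E\) is Frobenius if and only if \(E'\) is.
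\end{lemma}

\begin{proof}
Call \(X\) \emph{extremal} if \(X\ne E\), if \(XE=EX=E\), and if for each \(y\in E\) both \(X+Xy\) and \(X+yX\) belong to \(\{X,E\}\). The last condition says that, for every regular plane \(V\subseteq E\), the product \(XV\) is \(E\) or some \(Xg\), and \(VX\) is \(E\) or some \(gX\), with \(g\in E^\times\). Hence extremal subspaces correspond under \(\Phi\).

Let \(X\) be extremal, with annihilator \(\Psi\subseteq E^*\), and let \(0\ne\psi\in\Psi\). If \(y\psi\in\Psi\), then \(\psi\) kills \(X+Xy\), so \(y\in R(X)\). In particular \(R(H_\psi)\subseteq R(X)\). Symmetrically, the right ideal \(I=\{y:\psi y=0\}\) satisfies \(IX\subseteq X\). Thus
\[
I=IE=IEX=IX\subseteq X.
\]
The annihilator of \(I\) is \(E\psi\), so \(\Psi\subseteq E\psi\), and therefore \(\Psi=R(X)\psi\). Consequently \(R(H_\psi)=R(X)\) only if \(X=H_\psi\). Since \(H_\psi\) is itself extremal, an extremal subspace whose stabiliser is minimal among those of extremal subspaces is a hyperplane.

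A hyperplane \(H_\varphi\) is a one-sided ideal exactly when \(\varphi\) has rank one. A hyperplane through \(1\) is not such an ideal, so the maximal rank exceeds one. For \(\varphi\in\Omega\), it follows that \(H_\varphi\) is extremal. By the inclusion \(R(H_\psi)\subseteq R(X)\), its stabiliser has the least dimension among those of extremal subspaces, and so is minimal. The same minimality holds for \(\Phi(H_\varphi)\), which is therefore a hyperplane. Finally, an algebra is Frobenius exactly when some hyperplane has only scalars in its stabiliser.
\end{proof}

\subsection{A criterion for rigidity}

Call \(E\) \emph{rigid} (for \(\Phi\)) if there is a semilinear isomorphism \(\rho:E\to E'\) with \(\Phi(Kg)=L\rho(g)\) for all \(g\in E^\times\). Such a map is unique, by Lemma~\ref{lem:additive}(ii) and the condition \(\rho(1)=1\).

\begin{lemma}\label{lem:criterion}
Let \((M,M')\) be one of the pairs of left modules \((E,E')\) and \((E^*,(E')^*)\). Let \(\theta\) assign to generic \(x\in M\) a line in \(M'\), depending only on \(Kx\) and satisfying~\eqref{eq:collinear}. Suppose that
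\begin{enumerate}
\item[(a)] \(\theta(gx)=g'\theta(x)\) for each \(g\in E^\times\) and generic \(x\);
\item[(b)] no proper subspace of \(M'\) contains \(\theta(x)\) for generic \(x\).
\end{enumerate}
Then \(\dim E'\le n\). If \(\dim E'=n\ge3\), then \(E\) is rigid.
\end{lemma}

\begin{proof}
Iterating~\eqref{eq:collinear} gives \(\theta(x_1+\dots+x_n)\subseteq\sum\theta(x_i)\) generically. For a generic basis \((e_i)\) of \(M\), we get \(\theta(\sum\lambda_ie_i)\subseteq\sum\theta(e_i)\) for generic \((\lambda_i)\). By (b), the lines \(\theta(e_i)\) span \(M'\), so \(\dim E'\le n\).

If \(\dim E'=n\ge3\), these lines are independent. Lemma~\ref{lem:collineation} gives a \(\sigma\)-linear map \(F:M\to M'\) whose image spans \(M'\). By (a) and Lemma~\ref{lem:additive}(ii), for each unit \(g\) there is \(\rho(g)\in Lg'\) with \(F(gx)=\rho(g)F(x)\) for all \(x\). Every \(a\in E\) is a sum of units, so \(F(ax)=\rho(a)F(x)\) for some \(\rho(a)\in E'\). This element is unique because \(M'\) is faithful. Hence \(\rho\) is a \(\sigma\)-linear ring homomorphism. Its image spans \(E'\), so it takes bases to bases.

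Fix \(a\in E\setminus K\). For all but finitely many \(\mu\in L\), the element \(\mu+\rho(a)\) is a unit, and so is proportional to some \(\rho(g)\). Expanding \(g\) in a basis containing \(1\) and \(a\) shows that \(\mu\in\sigma(K)\). Thus \(\sigma(K)=L\), and \(\rho\) is bijective.
\end{proof}

\section{Pencils of hyperplanes}\label{sec:pencils}

The equation \(XR(H)=H\) implies \(X\subseteq H\). When \(E\) is not Frobenius, it detects enough inclusions to recover the projective geometry of \(E^*\).

\begin{proposition}\label{prop:nonfrobenius}
If \(E\) is not Frobenius, it is rigid.
\end{proposition}

\begin{proof}
Two-dimensional algebras are Frobenius, so \(n\ge3\). For \(\varphi\in\Omega\), let \(\theta(\varphi)\subseteq(E')^*\) be the line annihilating \(\Phi(H_\varphi)\). Nonproportional functionals give distinct lines. Since \(H_{g\varphi h}=h^{-1}H_\varphi g^{-1}\), we have
\begin{equation}\label{eq:equivariance}
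\theta(g\varphi h)=g'\theta(\varphi)h'\qquad(g,h\in E^\times).
\end{equation}
We verify the other hypotheses of Lemma~\ref{lem:criterion}.

\medskip\noindent
\emph{Generic inclusions are detected.}
Fix \(\varphi_0\in\Omega\). By Cramer's rule there are polynomial maps \(y_1,\dots,y_d:E^*\to E\), with \(y_i(\varphi)\in N_\varphi\) for every \(\varphi\), whose values at \(\varphi_0\) form a basis of \(N_{\varphi_0}\). Here \(d\ge1\). Put \(y=y_1(\varphi_0)\).

Suppose that \(\varphi_0,\psi,y\psi\) are dependent for every \(\psi\). Then \(y\) acts as a scalar \(\lambda\) on \(E^*/K\varphi_0\), that is, \(H_{\varphi_0}(y-\lambda)=0\). Multiplying by \(E\) on the left gives \(y=\lambda\), which is impossible for a nonzero element of \(N_{\varphi_0}\). Hence \(\varphi,\psi,y_1(\varphi)\psi\) are generically independent. So \(H_\varphi\cap H_\psi\) is not stable under \(R(H_\varphi)\), and
\begin{equation}\label{eq:visible}
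(H_\varphi\cap H_\psi)\,R(H_\varphi)=H_\varphi\qquad\text{for generic }(\varphi,\psi).
\end{equation}

\medskip\noindent
\emph{Pencils are preserved.}
Take generic \((\varphi,\psi)\). Let \(H_1,H_2,H_3\) be the kernels of \(\varphi_1=\varphi\), \(\varphi_2=\psi\), \(\varphi_3=\varphi+\psi\), and let \(X\) be their intersection. By~\eqref{eq:visible}, \(XR(H_i)=H_i\) for each \(i\). Fix \(j\in\{2,3\}\), and put
\[
Y'=\Phi(H_1)\cap\Phi(H_j),\qquad Y=\Phi^{-1}(Y').
\]
For \(i=1,j\) we have \(\Phi(X)\subseteq Y'\subseteq\Phi(H_i)\), so \(Y'R(\Phi(H_i))=\Phi(H_i)\). Hence \(YR(H_i)=H_i\), and in particular \(Y\subseteq X\).

Choose the maps \(y_i\) as above with \(\varphi_0=\varphi\). For \(t\in K\),
\[
Y+\sum_iY\,y_i(\varphi+t\psi)\subseteq YR(H_{\varphi+t\psi})\subseteq H_{\varphi+t\psi}.
\]
The left side has dimension \(n-1\) at \(t=0\), hence for all but finitely many \(t\). For all but finitely many \(t\) we therefore have \(Y'\subseteq\Phi(H_{\varphi+t\psi})\), that is,
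\[
\theta(\varphi+t\psi)\subseteq\theta(\varphi_1)+\theta(\varphi_j).
\]
The two planes obtained for \(j=2,3\) share infinitely many lines, so they coincide. This proves~\eqref{eq:collinear}.

\medskip\noindent
\emph{The image spans.}
Let \(M_0\) be the smallest subspace containing \(\theta(\varphi)\) for generic \(\varphi\). By~\eqref{eq:equivariance} it is a nonzero subbimodule, so its annihilator \(I\) is a proper ideal of \(E'\). The subalgebra \(L+I\) stabilises \(\Phi(H_\varphi)\) for generic \(\varphi\). Hence each \(y\in\Phi^{-1}(L+I)\) satisfies \(y\varphi\in K\varphi\) generically, and is a scalar by Lemma~\ref{lem:additive}(ii). Thus \(L+I=L\), and \(I=0\).

Lemma~\ref{lem:criterion} gives \(\dim E'\le n\). As \(E'\) is not Frobenius, the reverse inequality follows by symmetry. The same lemma now shows that \(E\) is rigid.
\end{proof}

\section{Frobenius algebras}\label{sec:frobenius}

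Here we apply Lemma~\ref{lem:criterion} to \(M=E\) and \(\theta(g)=Lg'\). Condition (a) is clear. The smallest subspace containing \(g'\) for generic \(g\) is then a left ideal containing a unit, which gives (b). What remains is to show that
\begin{equation}\label{eq:units-collinear}
(g+h)'\in\spn{g',h'}\qquad\text{for generic }(g,h).
\end{equation}

\subsection{Planes that meet}

An algebra is \emph{quadratic} if all its elements have degree at most two.

\begin{lemma}\label{lem:quadratic}
If \(E\) is quadratic and \(n\ge3\), then \(E\) is rigid.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:planes}, \(E'\) is quadratic. With \(a=hg^{-1}\), we have \((1+a)'\in L[a']=\spn{1,a'}\). Multiplying by \(g'\) on the right gives~\eqref{eq:units-collinear}. Now apply Lemma~\ref{lem:criterion} to \(\Phi\) and \(\Phi^{-1}\).
\end{proof}

A pair \((a,b)\) is \emph{good} if both lists \(1,a,b,a^2,ba\) and \(1,a,b,b^2,ab\) are independent. If the first list is independent for one pair, then generic pairs are good.

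\begin{proposition}\label{prop:frobenius}
If \(E\) is Frobenius and has a good pair, then \(E\) is rigid.
\end{proposition}

\begin{proof}
Fix \(\varphi\in\Omega\) and put \(H=H_\varphi\). For \(X\subseteq E\) let
\[
X^\perp=\{z\in E:\varphi(Xz)=0\}.
\]
This duality, familiar from linear additive theory~\cite{BachocSerraZemor}, permutes the subspaces of \(E\). Every functional is \(\varphi y\) for a unique \(y\), and it kills \(YX^\perp\) exactly when \(yY\subseteq X\). Hence, for subspaces \(X,Y\subseteq E\),
\begin{equation}\label{eq:duality}
YX^\perp=H\quad\Longleftrightarrow\quad\{y\in E:yY\subseteq X\}=K.
\end{equation}
When \(Y=U_a\) and \(X=\spn{1,a,b}\) has dimension three, the right side says that \(1,a,b,a^2,ba\) are independent. The hyperplane \(\Phi(H)\) has stabiliser \(L\), and we use it to define \(\perp\) in \(E'\). If \(Y,Z\subseteq E\) and \(YZ=H\), then \(YE=E=EZ\). So these factorisations of \(H\) correspond to the factorisations of \(\Phi(H)\) inside \(E'\).

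\medskip\noindent
\emph{A test for dimension three.}
Suppose that \(VX^\perp=H\) for a regular plane \(V\), so that \(V\subseteq X\). We claim that \(\dim X\le3\) exactly when all but finitely many solutions \(Y\subseteq E\) of \(YX^\perp=H\) are regular planes.

Every \(Y\) between \(V\) and \(X\) is a solution. If \(\dim X\ge4\), infinitely many of these have dimension three. Suppose that \(\dim X\le3\). Each solution lies in \(X\), and has dimension at least two because \(\dim X^\perp\le n-2\). The determinant of left multiplication restricts to a nonzero polynomial on \(X\). A plane in \(X\) without units is cut out by a linear factor of it, so there are only finitely many such planes. This proves the claim.

Let \((a,b)\) be good, and define \(T_{a,b}\subseteq E'\) by
\[
\Phi(\spn{1,a,b}^\perp)=T_{a,b}^\perp.
\]
The distinct regular planes \(P_a,P_b\) both solve \(YT_{a,b}^\perp=\Phi(H)\), and the test gives \(\dim T_{a,b}\le3\). So \(T_{a,b}=P_a+P_b\), and \(P_a\cap P_b\) is a line. Moreover, by~\eqref{eq:duality},
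\begin{equation}\label{eq:target}
\{y\in E':yP_a\subseteq T_{a,b}\}=L.
\end{equation}
Multiply \(P_a\) and \(T_{a,b}\) on the right by the inverse of a unit of \(P_a\). They become \(U_c\) and \(\spn{1,c,d}\), with \(1,c,d,c^2,dc\) independent. Thus \(E'\) has a good pair.

\medskip\noindent
\emph{A common line.}
Fix a good pair \((a,b)\) such that \((a,c)\) and \((b,c)\) are good for generic \(c\), and write \(P_a\cap P_b=Lu\). For generic \(c\) we have \(\spn{1,a,c}\ne\spn{1,a,b}\), so \(T_{a,c}\ne T_{a,b}\) and \(P_c\not\subseteq P_a+P_b\). As \(P_c\) meets both \(P_a\) and \(P_b\) in a line, it contains \(u\).

Since \(\spn{g,h}=U_{hg^{-1}}\,g\), it follows that \(ug'\in\Phi(\spn{g,h})\) for generic \((g,h)\). Applying this also to \((h,g)\) and \((g+h,h)\), we find that
\[
ug',\quad uh',\quad u(g+h)'
\]
all lie in the regular plane \(\Phi(\spn{g,h})\).

Suppose that \(u\) is not a unit. Then \(uE'\) contains no regular plane, so \(ug'\) and \(uh'\) are generically proportional. Fixing \(g\) and using condition (b), we get \(uE'=Lu\). But then \(uP_a\subseteq T_{a,b}\), contrary to~\eqref{eq:target}. So \(u\) is a unit, and~\eqref{eq:units-collinear} follows. The hypotheses hold for \(E'\) too, so Lemma~\ref{lem:criterion} applies in both directions.
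\end{proof}

\subsection{The remaining algebras}

Let \(V\) be a \(K\)-space of dimension at least two, possibly infinite, and let \(\beta\) be a bilinear form on \(V\) with zero left and right kernels. The associated \emph{form algebra} is \(K\oplus V\oplus Kw\), with
\[
xy=\beta(x,y)w,\qquad xw=wx=w^2=0\qquad(x,y\in V).
\]

\begin{lemma}\label{lem:classification}
Suppose that \(E\) is Frobenius, is not quadratic, has no good pair, and has dimension \(n\ge5\). Then \(E\) is a form algebra.
\end{lemma}

\begin{proof}
Let \(a\) be any element with \(1,a,a^2\) independent; this is a generic condition. Put \(C=\spn{1,a,a^2}\). As there is no good pair, \(ba\in C+Kb\) for all \(b\notin C\). For \(c\in C\) this gives \(ca=(b+c)a-ba\in C+Kb\). Since \(\dim E/C\ge2\), we conclude that \(Ca\subseteq C\). Right multiplication by \(a\) then acts on \(E/C\) as a scalar \(\lambda\).

Put \(x=a-\lambda\). The proper left ideal \(Ex\) lies in \(C\), so \(Ex=\spn{x,x^2}\). For \(\varphi\in\Omega\), the rank of \((y,z)\mapsto\varphi(yxz)\) equals both \(\dim Ex\) and \(\dim xE\). Thus \(I_a=\spn{x,x^2}\) is a two-sided ideal, and \(a\in K+I_a\).

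Duality matches one-dimensional ideals with kernels of homomorphisms \(E\to K\), so there are finitely many of them. If \(I_a\) is not nilpotent, it contains an idempotent \(e\ne0\). Commutativity of \(I_a\) gives \(ey=eye=ye\) for all \(y\in E\). Hence \(I_a\) is generated by a central idempotent or is a sum of two one-dimensional ideals. There are finitely many ideals \(I\) of dimension two of these kinds, and a generic element lies in none of the spaces \(K+I\). So \(I_a\) is nilpotent for generic \(a\), and \(E=K\oplus J\), where \(J\) is the radical.

The algebra \(E\) has one maximal right ideal, and so by duality one minimal left ideal \(W\), which is a line. For generic \(a\in J\) we have \(\lambda=0\) and \(Ea=\spn{a,a^2}\). Then \(Ja=Ka^2\) by Nakayama's lemma, so \(Ja=W\). Therefore \(J^2=W\) and \(J^3=0\). Multiplication defines a bilinear form on a complement \(V\) of \(W\) in \(J\). It is nondegenerate, since a nonzero \(v\in V\) with \(Jv=0\) would span a second minimal left ideal.
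\end{proof}

\section{Completion of the proof}\label{sec:completion}

Form algebras need not be rigid (Example~\ref{ex:nonrigid}), but their subspace semigroups still determine the form up to a scalar.

\begin{proposition}\label{prop:forms}
If \(A\) and \(B\) are form algebras, they are semilinearly isomorphic.
\end{proposition}

\begin{proof}
Let the defining data be \((V,\beta,w)\) and \((V',\beta',w')\). Both algebras have bounded degree, so subalgebras and regular planes correspond. A subalgebra \(D\) with \(D+Kw=A\) contains \(V^2=Kw\). Hence every maximal subalgebra contains \(w\), and their intersection is \(U_w\). Thus \(\Phi(U_w)=U_{w'}\).

The group \(A^\times/U_w^\times\) is \((V,+)\), so \(\Phi\) induces an additive bijection \(F:V\to V'\). The subalgebras containing \(U_w\) are the spaces \(U_w+X\) with \(X\subseteq V\). Therefore \(F\) and its inverse preserve subspaces, and \(\Phi(U_w+X)=U_{w'}+F(X)\). By Lemma~\ref{lem:additive}(ii), \(F\) is \(\sigma\)-linear for a field embedding \(\sigma\), which is onto because lines are mapped onto lines.

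For independent \(x,y\in V\),
\begin{equation}\label{eq:orthogonal}
\beta(x,y)\ne0\quad\Longleftrightarrow\quad U_xU_y=U_w+\spn{x,y}.
\end{equation}
The regular plane \(P_x\) satisfies \(P_xU_{w'}=U_{w'}+LF(x)\). So \(P_x=uU_{\tilde x}\), where \(u\) is a unit of this commutative subalgebra and \(\tilde x\in F(x)+Lw'\). Similarly \(P_y=U_{\tilde y}v\). Hence
\[
P_xP_y=u\,\spn{1,\tilde x,\tilde y,\beta'(Fx,Fy)w'}\,v.
\]
Comparing with~\eqref{eq:orthogonal}, we see that \(\beta\) and \(\gamma(x,y)=\sigma^{-1}(\beta'(Fx,Fy))\) vanish on the same independent pairs.

For \(x\ne0\), the kernels of \(\beta(x,\cdot)\) and \(\gamma(x,\cdot)\) are thus hyperplanes that agree outside \(Kx\). They are equal, since a subspace not contained in \(Kx\) is spanned by its vectors outside \(Kx\). By Lemma~\ref{lem:additive}(ii), \(\gamma=c\beta\) for some \(c\in K^\times\). The required isomorphism is
\[
\lambda+x+\mu w\longmapsto\sigma(\lambda)+F(x)+\sigma(c\mu)w'.\qedhere
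\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(A\) or \(B\) has unbounded degree, apply Proposition~\ref{prop:unbounded} to \(\Phi\) or to \(\Phi^{-1}\). Otherwise both algebras are directed unions of their finite-dimensional subalgebras.

Let \(E\) be such a subalgebra of \(A\), of dimension \(n\ge5\), and suppose that it is not rigid. Then \(E'=\Phi(E)\) is not rigid for \(\Phi^{-1}\). By Propositions~\ref{prop:nonfrobenius} and~\ref{prop:frobenius}, both are Frobenius and have no good pair. By Lemmas~\ref{lem:quadratic} and~\ref{lem:planes}, neither is quadratic. So \(E\) is a form algebra by Lemma~\ref{lem:classification}. It has a chain of \(n\) subalgebras, whence \(\dim E'\ge5\), and \(E'\) is a form algebra too.

Suppose that every finite-dimensional subalgebra of \(A\) lies in a rigid one. The associated semilinear isomorphisms are compatible by uniqueness, and their union is a semilinear isomorphism \(A\to B\).

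In the opposite case, all sufficiently large finite-dimensional subalgebras of \(A\) and \(B\) are form algebras. In \(A\), the squares of their radicals are all the same line \(W\). If \(J\) is the union of these radicals, then \(A=K\oplus J\), \(J^2=W\) and \(J^3=0\). The form on \(J/W\) has zero kernels, since this holds in each of the subalgebras. Thus \(A\) is a form algebra. So is \(B\), and Proposition~\ref{prop:forms} applies.
\end{proof}

\section{Small dimensions and automorphisms}\label{sec:small}

\subsection{Algebraically closed fields}

\begin{proof}[Proof of Theorem~\ref{thm:small}(i)]
By Theorem~\ref{thm:main}, we may assume that both dimensions are at most four.

Suppose first that \(A\) is generated by one element. By Lemma~\ref{lem:planes} and the remarks before it, so is \(B\), and the dimensions agree. Write \(A=\prod_{i=1}^rK[t]/(t^{m_i})\). For a prime \(\ell\ne\operatorname{char}K\), the group \(A^\times/K^\times\) has \(\ell^{r-1}\) elements of order dividing \(\ell\), so \(\Sub(A)\) determines \(r\). The only partitions still to be distinguished are \((3,1)\) and \((2,2)\). The first algebra has two subalgebras of dimension two, and the second has infinitely many. Hence \(A\cong B\).

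Now suppose that neither algebra is generated by one element. By Proposition~\ref{prop:nonfrobenius} and Lemma~\ref{lem:quadratic}, we may assume that both are Frobenius and not quadratic. By Proposition~\ref{prop:forms}, it suffices to show that they are form algebras.

Consider an indecomposable Frobenius algebra of dimension at most four, with radical \(J\). If it is not basic, it is \(M_2(K)\), which is quadratic. If it is basic but not local, no projective module is simple, since such a module would be injective and form a block. There are then two indecomposable projectives, both of length two, with nonisomorphic socles. Indecomposability gives a basis \(e_1,e_2,x,y\) with \(e_1,e_2\) orthogonal idempotents, \(x=e_1xe_2\), \(y=e_2ye_1\) and \(xy=yx=0\). Each \(a\in\lambda e_1+\mu e_2+J\) satisfies \((a-\lambda)(a-\mu)=0\), so this algebra is also quadratic.

A local algebra with \(\dim J/J^2\le1\) is generated by one element. If \(\dim J/J^2\ge2\), then \(J^2\ne0\) because the socle is a line. In that case the dimension is four, \(J^2\) is the socle, and we have a form algebra.

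Finally, a decomposable Frobenius algebra of dimension at most four has blocks of dimension at most three. By the list above, each block is generated by one element. As \(K\) is infinite, so is their product.
\end{proof}

\subsection{Quartic extensions}

\begin{proof}[Proof of Theorem~\ref{thm:small}(ii)]
Let \(k\) be the algebraic closure of \(\mathbb F_2\), and let \(K\) be the perfect closure of \(k(t)\). For odd \(m\ge3\), put
\[
C_m=k(t,y),\qquad y^4+ty=t^m,
\]
and let \(A_m=C_mK\), the perfect closure of \(C_m\).

\medskip\noindent
\emph{The fields are distinct.}
A valuation \(v\) above \(t=\infty\) satisfies \(4v(y)=mv(t)\). So \(C_m/k(t)\) has degree four and is totally ramified there, with \(v(t)=-4\) and \(v(y)=-m\). The extension is separable. The nonzero differences of its roots are the cube roots of \(t\), so the Galois group is transitive of order divisible by three, hence primitive. Thus \(A_m/K\) has degree four and no proper intermediate field.

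The only ramification over the affine line is one tame point of index three above \(t=0\). The relation \(t\,dy=(y+t^{m-1})\,dt\) gives \(v(dt)=3m-9\). So the divisor of \(dt\) has degree \(3m-7\), and \(C_m\) has genus \((3m-5)/2\). An isomorphism \(A_m\to A_{m'}\) preserves \(k\) and carries \(C_m\) onto \(C_{m'}^{2^s}\) for some \(s\in\ZZ\). It preserves the genus, so \(m=m'\).

\medskip\noindent
\emph{The unit groups agree.}
Put \(A=A_m\) and \(G=A^\times/K^\times\). Squaring is bijective on \(G\). An element of odd order greater than one would generate an intermediate extension of odd degree, by Kummer theory. So \(G\) is torsion-free, and \(G=G_0\otimes\ZZ[1/2]\) for its subgroup \(G_0=C_m^\times/k(t)^\times\).

Divisors of degree zero on the projective line are principal, so the divisor map embeds \(G_0\) in \(\Div(C_m)/\Div(k(t))\). This quotient is a direct sum of finitely generated groups, one for each point of the line. It is free modulo torsion, so \(G_0\) is free. By weak approximation, \(G_0\) maps onto the sum of any finitely many summands \(\ZZ^3\) belonging to unramified points. Thus \(G\) is a free \(\ZZ[1/2]\)-module of countably infinite rank, for every \(m\).

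\medskip\noindent
\emph{The semigroups agree.}
As there is no intermediate field, \(G\) acts freely on the nonzero proper subspaces of \(A\). It is transitive on lines and on hyperplanes. In particular, the product of a hyperplane with a subspace of dimension at least two is \(A\).

For \(a,b\notin K\), the elements \(1,a,b,ab\) are dependent exactly when \(b\in\operatorname{PGL}_2(K)\,a\), that is, when \(U_b\in GU_a\). So planes in different orbits have product \(A\), while the square of a plane is a hyperplane. The set of orbits of planes is countably infinite, because the cross-ratio of the four conjugates of \(a\) is a nonconstant rational function on \(A\) that is invariant under \(\operatorname{PGL}_2(K)\).

Fix a hyperplane \(H\). Since every element of \(G\) is a square, the orbits of planes have representatives \(V_1,V_2,\dots\) with \(V_i^2=H\). The commutative semigroup \(\Sub(A)\) therefore consists of \(0\), \(A\), and the distinct elements \(g\), \(gV_i\), \(gH\) with \(g\in G\). The element \(A\) absorbs all nonzero elements, and the remaining products are given by the law of \(G\) and
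\[
V_i^2=H,\qquad V_iV_j=V_iH=H^2=A\qquad(i\ne j).
\]
This description does not depend on \(m\).
\end{proof}

\subsection{Form algebras that are not rigid}

In finite dimension at least five, our proof shows that \(\Phi\) acts on units as a semilinear isomorphism does, unless \(A\) is a form algebra. This exception occurs in every such dimension.

\begin{example}\label{ex:nonrigid}
Let \(K=\mathbb R\), let \(A\) be the form algebra of a finite-dimensional Euclidean space \((V,\beta)\), and put \(J=V+Kw\). The subspaces that lie in \(J\) or contain \(w\) form an ideal \(\mathcal I\) of \(\Sub(A)\), and the group \(1+Kw\) fixes each of them.

Every other subspace is \(g(K+X)\) for unique \(g\in1+J\) and \(X\subseteq V\). Indeed, after translation by a unit it has the form
\[
K+\{x+\beta(v,x)w:x\in X\}=(1+v+\beta(v,v)w)(K+X)
\]
with \(v\in X\). For uniqueness, \(g(K+X)=K+X_1\) gives \(X=X_1\) and \(g=1+v\) with \(v\in X\). Then \(gv\in K+X\) forces \(\beta(v,v)=0\).

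Let \(\bar g\) be the \(V\)-component of \(g\), and choose an additive map \(\delta:V\to\mathbb R\). Define \(\Phi\) to be the identity on \(\mathcal I\), and put
\[
\Phi\bigl(g(K+X)\bigr)=(1+\delta(\bar g)w)\,g(K+X).
\]
The product of \(g(K+X)\) and \(h(K+Y)\) either belongs to \(\mathcal I\) or equals \(gh(K+X+Y)\). So \(\Phi\) is an automorphism, whose inverse is obtained from \(-\delta\). Semilinear automorphisms of \(A\) are linear, hence continuous. If \(\delta\) is discontinuous, none of them induces the action of \(\Phi\) on units.
\end{example}

\end{document}
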